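\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb F}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\spn}[1]{\langle #1 \rangle}
\newcommand{\del}{\setminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}

\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}

\title[A short proof for $I_5$-free, triangle-free matroids]{A short proof of the size bound for $I_5$-free and triangle-free binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}
\keywords{matroids}

\begin{abstract}
We give a short proof of the theorem of Nelson and Nomoto that identifies the smallest simple triangle-free binary matroids without a five-element independent flat. The proof averages over flats of corank two. A variant of it establishes the conjecture of Nelson and Norin from which the problem arose.
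\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of a theorem of Nelson and Nomoto [\ref{nn}] on how small a triangle-free binary matroid can be if its independent flats have at most four elements.

The question goes back to Nelson and Norin [\ref{nnorin}], who solved the corresponding problem when triangles are allowed.

\begin{theorem}[{[\ref{nnorin}], Theorem 1.1}]\label{noclaw}
Among simple rank-$r$ matroids whose independent flats have at most $t$ elements, the minimum size is attained by a direct sum of $t$ binary projective geometries with ranks as equal as possible.
\end{theorem}

They predicted that affine geometries take over this role once triangles are forbidden, and verified the case $t=1$.

\begin{conjecture}[{[\ref{nnorin}]}]\label{bigconjecture}
Suppose that $t \ge 1$ divides $r \ge 1$. Every simple triangle-free rank-$r$ matroid whose independent flats have at most $2t$ elements has size at least $t2^{r/t-1}$.
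\end{conjecture}

Until the last section we follow the conventions of [\ref{nn}]. A \emph{matroid} of \emph{dimension} $r$ is a pair $M=(E,G)$ with $E \subseteq G = \PG(r-1,2)$. We identify $G$ with the nonzero vectors of $V = \bF_2^r$, and write $\spn{X}$ for the span of $X \subseteq V$. The matroid is \emph{full-rank} if $\spn{E}=V$, and \emph{triangle-free} if $x+y \notin E$ for all $x,y \in E$. Each subspace $U$ gives an \emph{induced restriction} $M|U$ with ground set $E \cap U$, and $M$ is \emph{$N$-free} if none of these is isomorphic to $N$.

We write $I_n$ for the $n$-dimensional matroid whose ground set is a basis, and $C_4$ for the $3$-dimensional matroid whose ground set consists of four vectors with sum zero. An \emph{affine geometry} is a matroid in which $E$ is the complement of a hyperplane of $V$, so that $|E|=2^{r-1}$. If $V = V_1 \oplus V_2$ and $E \subseteq V_1 \cup V_2$, then $M$ is the \emph{direct sum} $(M|V_1) \oplus (M|V_2)$.

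Here is the theorem that we reprove. It includes the binary case of Conjecture~\ref{bigconjecture} for $t=2$. (The condition $r \ge 2$ is implicit in [\ref{nn}]; for $r=1$ the bound would read $1 \ge 3/2$.)

\begin{theorem}[{[\ref{nn}]}]\label{main}
Every full-rank, $I_5$-free, triangle-free matroid $M=(E,G)$ of dimension $r \ge 2$ satisfies $|E| \ge 2^{\lfloor r/2 \rfloor -1} + 2^{\lceil r/2 \rceil -1}$. For $r \ge 6$, the bound is attained precisely by the direct sum of affine geometries of dimensions $\lfloor r/2 \rfloor$ and $\lceil r/2 \rceil$.
\end{theorem}

The only earlier proof we know of is the original one. It treats non-affine matroids by contracting a five-element circuit, and affine ones by contracting a largest affine geometry. Along the way it needs colouring arguments, an analysis of the so-called doubled kites, and two extremal theorems for $I_3$-free matroids.

Our proof uses none of these. The bound doubles when $r$ increases by two, so if $|E|$ does not exceed it, then by induction every full-rank induced restriction of dimension $r-2$ contains at least half of $E$. We compute the average size of at most twelve such restrictions, and find that it is at most $|E|/2$. The conditions for equality then force $M$ to be a direct sum of two affine geometries.

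Two ideas come from [\ref{nnorin}]. One is that a largest independent flat, together with any further element, must span yet another element; this drives the proof of Theorem~\ref{noclaw}. The other is to average over the elements of a maximal acyclic set, as is done there for a graph-theoretic analogue of that theorem.

\begin{remark}
The method is not limited to binary matroids or to $t=2$. In Section~\ref{general} we use it to prove Conjecture~\ref{bigconjecture} in full. That section plays no part in the proof of Theorem~\ref{main}.
\end{remark}

\section{Preliminaries}

In this section $M=(E,G)$ is full-rank and triangle-free.

\subsection*{Claws}
As in [\ref{nnorin}], a \emph{claw} is an independent set $S \subseteq E$, of any size, with $E \cap \spn{S} = S$. Any two elements of $E$ form a claw, and subsets of claws are claws. So $M$ is $I_n$-free exactly when all its claws have fewer than $n$ elements. The next fact is from [\ref{bkknp}]; we include its proof.

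\begin{lemma}\label{ag}
If $E \neq \varnothing$ and $M$ is $I_3$-free, then $M$ is an affine geometry.
\end{lemma}

\begin{proof}
Three distinct elements $x,y,z \in E$ are independent and do not form a claw. Their pairwise sums lie outside $E$, so $x+y+z \in E$. Hence $E$ is a translate of a subspace. Since $E$ spans $V$ and omits $0$, it is the complement of a hyperplane.
\end{proof}

\subsection*{Complements}
A subspace is \emph{spanned} if it has a basis contained in $E$. A \emph{complement} of a spanned subspace $K$ is a spanned subspace $F$ with $V = K \oplus F$. By extending bases within $E$, we see that complements exist and that each element of $E \del K$ lies in one. Given $F$, we write $e = e_K + e_F$ with $e_K \in K$ and $e_F \in F$.

\subsection*{Links}
Given a subspace $K$, the \emph{link} of an element $e \in E \del K$ is
\[ L(e) = \{v \in K \del \{0\} \mid e+v \in E\}. \]
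Since $M$ is triangle-free, $L(e)$ is disjoint from $E$. The following is the observation of Nelson and Norin mentioned above.

\begin{lemma}\label{link}
If $K$ contains a largest claw $S$ of $M$, then every link meets $\spn{S}$.
\end{lemma}

\begin{proof}
For $e \in E \del K$, the set $S \cup \{e\}$ is independent but is not a claw, so it spans a further element of $E$. This element is not in $\spn{S}$, so it equals $e+v$ for some nonzero $v \in \spn{S}$.
\end{proof}

\section{Averaging in codimension two}

Call a matroid \emph{heavy} if it is full-rank and triangle-free, and each spanned subspace of codimension $2$ contains at least half of $E$. This section contains the one computation that we need about such matroids.

Let $K$ be a spanned subspace, and let $\cT$ be a nonempty family of spanned subspaces of $K$, each of codimension $2$ in $K$. Define the \emph{deficit} of a vector $v \in K$ by
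\[ d(v) = \frac12 - \frac{|\{T \in \cT \mid v \in T\}|}{|\cT|}, \]
and put $d(X) = \sum_{v \in X} d(v)$ for $X \subseteq K$. Observe that $d(0)=-\frac12$.

\begin{lemma}\label{average}
Let $M$ be heavy, and suppose that
\begin{enumerate}[(a)]
\item $d(v) \ge 0$ for all nonzero $v \in K$, strictly so when $v \notin E$, and
\item $d(L(e)) \ge \frac12$ for all $e \in E \del K$.
\end{enumerate}
Then
\begin{enumerate}[(i)]
\item $d(L(e)) = \frac12$ for all $e \in E \del K$, and
\item for every complement $F$ of $K$ and every $e \in E$ with $e_F \notin E$, we have $d(e_K)=0$ and $e_K \in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be any complement of $K$. For each $T \in \cT$, the subspace $T+F$ is spanned, has codimension $2$ in $V$, and contains $e$ exactly when $e_K \in T$. As $M$ is heavy,
\[ 0 \ge \frac{|E|}{2} - \frac{1}{|\cT|}\sum_{T \in \cT} |E \cap (T+F)| = \sum_{e \in E} d(e_K). \]
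For $a \in E \cap F$, the elements $e \in E$ with $e_F = a$ are $a$ itself and the vectors $a+v$ with $v \in L(a)$. Therefore
\[ 0 \ge \sum_{a \in E \cap F} \left( d(L(a)) - \tfrac12 \right) + \sum_{e \in E,\ e_F \notin E} d(e_K). \]
In the second sum $e_K$ is never $0$. By (a) and (b), every term of both sums is nonnegative, and hence zero. With (a) this gives (ii). It also gives (i), because each element of $E \del K$ lies in some complement.
\end{proof}

\section{The structure of heavy matroids}

We now show that a heavy $I_5$-free matroid of dimension at least $6$ is a direct sum of two affine geometries. We apply Lemma~\ref{average} twice: first to find an induced $C_4 \oplus I_2$, and then to extend this direct sum to all of $M$.

\begin{lemma}\label{find}
A heavy $I_5$-free matroid $M$ of dimension at least $6$ has an induced $C_4 \oplus I_2$-restriction.
\end{lemma}

\begin{proof}
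Suppose that it has none. Let $S$ be a largest claw and let $s=|S|$, so $2 \le s \le 4$. Take $K = \spn{S}$, and let $\cT$ consist of the spans of the $(s-2)$-element subsets of $S$. The \emph{weight} of $v \in K$ is the number of elements of $S$ needed to write $v$ as a sum. For nonzero $v \in K$,
\[
d(v) = \begin{cases}
\frac12 - \frac{s-2}{s} & \text{if $v \in S$,}\\[2pt]
\frac13 & \text{if $s=4$ and $v$ has weight $2$,}\\[2pt]
\frac12 & \text{otherwise.}
\end{cases}
\]
Thus (a) holds. Let $e \in E \del K$. Its link avoids $S$ and is nonempty by Lemma~\ref{link}. So $d(L(e)) \ge \frac12$ unless $s=4$ and $L(e)$ consists of a single vector $v$ of weight $2$. But in that case $E \cap \spn{S \cup \{e\}} = S \cup \{e,e+v\}$ is an induced $C_4 \oplus I_2$. Hence (b) holds too.

Fix a complement $F$ of $K$. By (ii), the elements of $S$ have deficit $0$, so $s=4$. By (i), each link $L(e)$ consists of a single vector $w(e)$, whose weight is at least $3$.

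Since $\dim(F) \ge 2$, there are distinct $a,b \in E \cap F$, and $a+b \notin E$. No element $e$ of $E$ lies in $a+b+K$. Otherwise, applying (ii) to $e$ and to $e+w(e)$ would put both $e_K$ and $e_K+w(e)$ in $S$, and $w(e)$ would have weight $2$.

Each of $w(a)$ and $w(b)$ is spanned by at most one of the four triples in $S$, so some triple $S'$ spans neither. Now $S' \cup \{a,b\}$ is a five-element claw, a contradiction.
\end{proof}

\begin{lemma}\label{split}
A heavy $I_5$-free matroid $M$ with an induced $C_4 \oplus I_2$-restriction is a direct sum of two affine geometries.
\end{lemma}

\begin{proof}
Let $K = K_1 \oplus K_2$ carry this restriction, where $E \cap K_1 = Q = \{q_1,q_2,q_3,q_4\}$ and $E \cap K_2 = \{y,z\}$. Let $W = \{q_1+q_2,q_1+q_3,q_1+q_4\}$, so that $K_1 = \{0\} \cup Q \cup W$. Among the six subspaces $\spn{q_i,q_j}$ with $i<j$, each vector of $Q$ lies in three and each vector of $W$ lies in two.

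Let $\cT$ consist of the twelve subspaces $\spn{q_i,q_j,y}$ and $\spn{q_i,q_j,z}$ with $i<j$. For $u \in K_1$ and $v \in K_2$, the deficit of $u+v$ is as follows; in particular, (a) holds.
\[
\begin{array}{c|ccc}
 & v=0 & v \in \{y,z\} & v=y+z \\ \hline
u=0 & -1/2 & 0 & 1/2 \\
u \in Q & 0 & 1/4 & 1/2 \\
u \in W & 1/6 & 1/3 & 1/2
\end{array}
\]

\begin{claim}\label{twolinks}
Condition \textup{(b)} holds, and every link is $W$ or $\{y+z\}$.
\end{claim}

\begin{subproof}
Let $e \in E \del K$. If $y+z \in L(e)$, then $d(L(e)) \ge \frac12$, with equality only if $L(e) = \{y+z\}$.

Otherwise $L(e)$ avoids $K_2$. By Lemma~\ref{link} it meets all six subspaces $\spn{q_i,q_j,y,z}$. Two vectors outside $K_2$ cannot do this: their $K_1$-components would both have to be in $Q$, and two elements of $Q$ together meet at most five of the $\spn{q_i,q_j}$. So $|L(e)| \ge 3$, and the table gives $d(L(e)) \ge \frac12$, with equality only if $L(e)=W$.

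This proves (b), and the rest follows from (i).
\end{subproof}

Partition $E$ into $E_1$ and $E_2$, where $E_i$ consists of $E \cap K_i$ and the elements of $E \del K$ whose links lie in $K_i$. With $w_1 = q_1+q_2$ and $w_2 = y+z$, we have $E_i + w_i \subseteq E$ by \ref{twolinks}.

\begin{claim}\label{project}
$E_i \subseteq K_i + F$ for $i = 1,2$ and every complement $F$ of $K$.
\end{claim}

\begin{subproof}
Let $e \in E_i$. If $e_F \in E$, then $e \notin K$ and $e_K \in L(e) \cup \{0\} \subseteq K_i$. If $e_F \notin E$, then (ii), applied to $e$ and $e+w_i$, shows that $e_K$ and $e_K + w_i$ both lie in $Q \cup \{y,z\}$. This forces $e_K \in K_i$.
\end{subproof}

Suppose that there is a nonzero $v \in \spn{E_1} \cap \spn{E_2}$. By \ref{project}, $v$ lies in every complement of $K$. Expand $v$ in a basis $B \subseteq E$ of one complement, and let $b \in B$ occur in the expansion. Replacing $b$ by $b+w$, for some $w \in L(b)$, gives a basis of another complement. That complement contains both $v$ and $v+w$, and hence the nonzero vector $w \in K$, which is impossible.

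So $M$ is the direct sum of $M|\spn{E_1}$ and $M|\spn{E_2}$. Each summand has a two-element claw, and a claw of one summand together with a claw of the other is a claw of $M$. Both summands are therefore $I_3$-free, and Lemma~\ref{ag} finishes the proof.
\end{proof}

\section{Main Theorem}

Theorem~\ref{main} now follows by induction. Write $f(r) = 2^{\lfloor r/2 \rfloor -1} + 2^{\lceil r/2 \rceil -1}$; we recall the statement.

\begin{theorem}
Every full-rank, $I_5$-free, triangle-free matroid $M=(E,G)$ of dimension $r \ge 2$ satisfies $|E| \ge f(r)$. For $r \ge 6$, the bound is attained precisely by the direct sum of affine geometries of dimensions $\lfloor r/2 \rfloor$ and $\lceil r/2 \rceil$.
\end{theorem}

\begin{proof}
If $r \le 4$, then $|E| \ge r = f(r)$. If $r=5$, then $E$ is not a basis, so $|E| \ge 6 = f(5)$.

Let $r \ge 6$ and suppose that $|E| \le f(r)$. By induction, each spanned subspace of codimension $2$ contains at least $f(r-2) = f(r)/2$ elements of $E$, so $M$ is heavy. By Lemmas~\ref{find} and~\ref{split}, $M$ is a direct sum of affine geometries, of dimensions $a$ and $b$ say, with $a+b=r$. Then $|E| = 2^{a-1}+2^{b-1}$, which exceeds $f(r)$ unless $|a-b| \le 1$. Hence $|E|=f(r)$ and $M$ is the stated direct sum.

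Conversely, that direct sum is full-rank and triangle-free, and has $f(r)$ elements. It is $I_5$-free because any five of its elements include three from one summand, and these span a fourth.
\end{proof}

\section{Larger independent flats}\label{general}

We close by proving Conjecture~\ref{bigconjecture}. Matroids are now arbitrary, terminology follows Oxley [\ref{oxley}], and a \emph{claw} is an independent flat. We often use the fact that an independent set spanning an element $x$ has a unique minimal subset spanning $x$.

For $r \ge t \ge 1$, let $A_{r,t}$ be the direct sum of $t$ binary affine geometries whose ranks are as equal as possible and add up to $r$. It has $t2^{r/t-1}$ elements when $t$ divides $r$. We prove the sharp bound below, but do not classify the cases of equality.

\begin{theorem}
Let $r \ge t \ge 1$. If $M$ is a simple triangle-free rank-$r$ matroid whose claws have at most $2t$ elements, then $|M| \ge |A_{r,t}|$.
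\end{theorem}

\begin{proof}
Put $g(r) = r$ for $0 \le r \le t$ and $g(r) = |A_{r,t}|$ for $r \ge t$. Then $g(r)=r$ for $r \le 2t$, and $g(r) = 2g(r-t)$ for $r \ge 2t$. Also $g(r+1)-g(r) = 2^{\lfloor r/t \rfloor -1}$ for $r \ge t$, so the piecewise linear extension of $g$ is increasing and convex. We show that $|M| \ge g(r)$ for all $r \ge 0$ by induction, and may assume that $r > 2t$.

Let $s$ be the size of a largest claw, so $2 \le s \le 2t$. Consider flats $K$ such that, for some $j \ge 0$, we have $|K| = s+2j$ and $M|K$ is the direct sum of a (possibly empty) independent set $X_0$ and circuits $X_1,\dots,X_j$. A largest claw is such a flat; choose $K$ to be a maximal one, and call $X_0,\dots,X_j$ its \emph{blocks}. The rank of $K$ is $s+j$, and deleting two elements from each of its circuits leaves a largest claw of $M$. Let $F$ be the closure in $M$ of a basis of $M/K$, and let $N = M/F$. Then $F$ is skew to $K$, the matroid $N$ is loopless and spanned by $K$, and $N|K = M|K$.

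Form a random set $T \subseteq K$ as follows. Independently for each block $X$, choose $T \cap X$ uniformly among the subsets of $X$ of size $\lfloor |X|/2 \rfloor$ or $\lceil |X|/2 \rceil$. Each element of $K$ lies in $T$ with probability $\frac12$. Since circuits have at least four elements and $s \ge 2$, the set $T$ is a claw different from $K$. So $T \cup F$ has rank $r-(s+j)+|T| < r$, and the expectation of this rank is $r - s/2 \ge r-t$. Let $p(x)$ be the probability that $x \in \cl_M(T \cup F)$. By induction and Jensen's inequality,
\[ \sum_{x \in E(M)} p(x) \ge g(r-t) = \tfrac12 g(r). \]
It remains to bound this sum by $\frac12|M|$.

\begin{claim}\label{prob}
Let $x \in E(N)$. If a single element of $K$ spans $x$ in $N$, then $p(x) = \frac12$. Otherwise $p(x) \le \frac13$, and if moreover $x \in \cl_N(X_0)$, then $p(x) \le \frac14$.
\end{claim}

\begin{subproof}
The first statement holds because $T$ is a flat of $N|K$. Suppose that no single element of $K$ spans $x$. For each block $X$, let $N_X = N/(K \del X)$, and let $p_X$ be the probability that $T \cap X$ spans $x$ in $N_X$. By independence, $p(x) \le \prod_X p_X$.

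Consider a block $X$ for which $x$ is not a loop of $N_X$. If $x$ is parallel in $N_X$ to an element of $X$, then $p_X = \frac12$. Suppose it is not, and put $m=|X|$ and $k = |T \cap X|$. The mean of $k(k-1)$ is $\mu = \lfloor (m-1)^2/4 \rfloor$. If $X=X_0$, then $T \cap X$ must contain two fixed elements in order to span $x$, so
\[ p_X \le \frac{\mu}{m(m-1)} \le \frac14. \]
If $X$ is a circuit, generate $T \cap X$ by choosing $k$, then a uniform element $c \in X$, and then a uniform $k$-subset of the independent set $X \del \{c\}$. Given $c$, two fixed elements are again needed. As $m \ge 4$,
\[ p_X \le \frac{\mu}{(m-1)(m-2)} \le \frac13. \]

Now let $Z \subseteq K$ be a minimal set spanning $x$ in $N$, with $Z \subseteq X_0$ if possible, and extend $Z$ to a basis $B$ of $K$. If $Z$ meets a block $X$, then $B \del X$ spans $K \del X$ but not $x$, so $x$ is not a loop of $N_X$. Thus $p(x) \le \frac14$ if $Z$ meets two blocks. If $Z$ lies in one block $X$, then $X \cup \{x\}$ is skew to $K \del X$ in $N$. So $x$ is not parallel in $N_X$ to an element of $X$, and the displayed bounds apply.
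\end{subproof}

\begin{claim}\label{fibre}
If $e \in F$ and $A = \cl_M(K \cup \{e\}) \del K$, then $\sum_{x \in A} p(x) \le \frac12|A|$.
\end{claim}

\begin{subproof}
Since $F$ is skew to $K$, we have $A \cap F = \{e\}$. For $Y \subseteq K$, submodularity shows that $\cl_M(Y \cup F) \cap \cl_M(K \cup \{e\}) = \cl_M(Y \cup \{e\})$. So an element $x \in A \del \{e\}$ is spanned by $Y$ in $N$ exactly when it is spanned by $Y \cup \{e\}$ in $M$. As $M$ is triangle-free, \ref{prob} gives $p(x) \le \frac13$ for all such $x$. Since $p(e)=1$, this settles the case $|A| \ge 4$.

Suppose that $|A| \le 3$, and let $S \subseteq K$ be any claw of size $s$. The set $A$ is a union of parallel classes of $M/S$, and none of them is a singleton, since $S$ is a largest claw. Hence $|A| \ge 2$, and $A$ is a single class. So each $x \in A \del \{e\}$ is spanned in $N$ by every such $S$. Fix a basis $B$ of $K$. For each $c \in B \del X_0$, some such $S$ lies in $B \del \{c\}$, so the minimal subset of $B$ spanning $x$ in $N$ omits $c$. Therefore $x \in \cl_N(X_0)$.

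If $|A|=3$, then the sum is at most $1+\frac14+\frac14$ by \ref{prob}, as required. If $|A|=2$, then $X_0 \cup A$ is spanned in $M$ by the independent set $X_0 \cup \{e\}$, so it contains exactly one circuit and is skew to $K \del X_0$. The flat $K \cup A$ then contradicts the maximality of $K$.
\end{subproof}

The sets $A$ in \ref{fibre} are pairwise disjoint and cover $F$. Every other element $x$ has $p(x) \le \frac12$ by \ref{prob}. Hence $\sum_x p(x) \le \frac12 |M|$, and so $|M| \ge g(r)$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bkknp}
M. Bonamy, F. Kardo\v{s}, T. Kelly, P. Nelson, L. Postle,
The structure of binary matroids with no induced claw or Fano plane restriction,
Advances in Combinatorics 2019:1, 17 pp.

\item\label{nn}
P. Nelson, K. Nomoto,
The smallest $I_5$-free and triangle-free binary matroids,
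arXiv:2011.00151 (2020).

\item\label{nnorin}
P. Nelson, S. Norin,
The smallest matroids with no large independent flat,
Electron. J. Combin. 28(1) (2021), \#P1.31.

\item\label{oxley}
J. G. Oxley,
Matroid Theory, second edition,
Oxford University Press (2011).

\end{list}

\end{document}
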